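\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{On Steinberg components and transfer for real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arthur's conjectures predict that a discrete automorphic representation with a Steinberg component is tempered at every place. We prove restrictions of this kind on its cohomological real components, for groups with a discrete series. We use neither Galois representations nor transfer to a general linear group. There are two tools: a positivity property of the Adams--Johnson transfer, taken over all inner forms at once, and a $p$-adic deformation. For $E_8$ the cohomology is confined to within $21$ degrees of the middle, where the local theory allows $35$. With trivial coefficients, one noncompact real place and a split Steinberg place, the bounds for $F_4,E_6,E_7$ are $3,8,13$ in place of $6,12,20$. In that setting, and for all four types, the predicted temperedness at the real place is shown to be equivalent to vanishing in the single degree just below the middle. This last vanishing is not proved.
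\end{abstract}

\tableofcontents

\section{\textbf{Introduction}}

The character identities of real endoscopy are meant to help decide which representations are automorphic. We apply them to one question of this sort. Suppose a discrete automorphic representation $\pi$ of a simple group $G$ is the Steinberg representation at one finite place. What can it be at a real place $v$? According to Arthur's conjectures \cite{Ar89} it must be tempered. Suppose further that the real group has a discrete series, that its symmetric space has dimension $2q$, and that $\pi_v$ is cohomological. Then the prediction is that $\pi_v$ has cohomology in degree $q$ alone. This is also a prediction for the cohomology of $S$-arithmetic groups; see Section 5.4.

For classical groups such statements are proved by passing to $GL(N)$. See \cite{Cl93} for certain unitary groups, \cite{KS23}, which rests on \cite{Ar13}, for symplectic groups, and \cite[Theorem 3.21]{Sc26} for $SL(N)$. A weak transfer is now available also for $G_2$ \cite{GST}. Our concern is with $F_4$, $E_6$, $E_7$ and $E_8$. Here no such passage is available in general, and most of the real forms have no Shimura variety. The only general restriction known to us is the local one of Vogan and Zuckerman \cite{VZ84}. It says that $\pi_v$ is a module $A_{\mathfrak q}(\lambda)$ attached to a proper Levi group $L$. Its cohomology then runs from degree $q-q(L)$ to degree $q+q(L)$, where $2q(L)$ is the dimension of the symmetric space of $L$.

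We will establish three results. First, over any number field and in any weight, each noncompact simple factor of $L$ either has type $A_1$ or has its half-sum of positive roots in its root lattice (Theorem 3.3). This excludes, for example, all factors of types $A_3$, $A_5$, $A_7$, $B_n$, $D_6$, $D_7$ and $E_7$.

The other two results use the setting of Section 4.1, where the coefficients are trivial, $G$ is split at the Steinberg place, and $v$ is the only noncompact archimedean place. The second is an inequality: outside the middle degree, a Betti number of a system of Hecke eigenvalues with Steinberg component is at most the sum of its two neighbors (Theorem 4.3). Together the two results give the following bounds for $q(L)$. The bound for $E_8$ needs only the first.
\[
\begin{array}{l|cccc}
 & F_4 & E_6 & E_7 & E_8\\ \hline
q\text{ for the quasi-split form} & 14 & 20 & 35 & 64\\
\text{local bound of \cite{VZ84}} & 6 & 12 & 20 & 35\\
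\text{bound of Theorem 5.2} & 3 & 8 & 13 & 21
\end{array}
\]
Third, for these four types a system of eigenvalues that is absent from degree $q-1$ is absent from every degree other than $q$ (Theorem 5.3). No complex structure is assumed.

We fall short of the full prediction, since we do not prove the vanishing in degree $q-1$. Section 2.5 describes the characters that our method cannot exclude. They are the analogues of the end of the complementary series for $SL(2)$.

Our first tool is the transfer of Adams and Johnson \cite{AJ87}, with the exact coefficients found by Shelstad \cite[Part 8]{Sh14}. These coefficients contain the sign $(-1)^{q(L)}$, whereas automorphic multiplicities are nonnegative on every inner form. In Part 2 we work out what this conflict implies. Part 3 supplies the global input by a standard comparison based on the Euler--Poincar\'e functions of Kottwitz \cite{Ko88}. The role of the sign in global multiplicities goes back to \cite{Ar89, Ko90}, and a related positivity argument is used for unitary groups in \cite{Ge23}, starting from the endoscopic classification. Here there is no classification, and we start instead from a theorem of Salamanca-Riba \cite{SR99}.

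The second tool, in Part 4, is Hida's theory of ordinary cohomology \cite{Hi95}, with coefficients of the kind used by Ash--Stevens and Urban \cite{AS08, Ur11}. Comparing the fibers of such a family is a familiar device; see \cite{KT17}. It applies because in trivial weight the Steinberg representation is ordinary. It then removes classes that the signs cannot remove, provided the signs have emptied the adjacent degrees. The two tools are combined in Part 5.

\section{\textbf{Packets and stable characters}}

This part is local. We fix notation, describe the stable combinations of cohomological unitary characters, and determine which of them can be positive on all inner forms.

\subsection{Real forms and gradings}

Fix a simply connected, almost simple complex group and a maximal torus in it. Write $\Phi\supset\Phi^+\supset\Delta$ for the roots, positive roots and simple roots, $W$ for the Weyl group, and $\rho$ for the half-sum of $\Phi^+$. For $I\subseteq\Delta$ we have the corresponding $\Phi_I$, $W_I$, $\rho_I$. A \emph{component} of $I$ is a connected component of its Dynkin diagram.

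A \emph{grading} is a homomorphism $x:\mathbb Z\Phi\rightarrow\mathbb Z/2$. It determines a real form $G_x$ in which the torus is compact and a root $\alpha$ is noncompact exactly when $x(\alpha)=1$. These groups are inner forms of one another, and every real form with a discrete series occurs among them. The group $G_x(\mathbb R)$ is connected. We write $K$ for the maximal compact subgroup containing the compact torus, $W_K$ for its Weyl group, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the complexified Cartan decomposition. The number $q(G_x)$ of positive noncompact roots is half the dimension of the symmetric space.

The grading with value $1$ on every simple root gives the quasi-split form $G^\ast$. It corresponds to the fundamental pairs of Whittaker type in \cite[Section 2.3]{Sh14}.

Test functions are smooth, compactly supported and $K$-finite, with Haar measures understood. We say that $f$ on $G_x(\mathbb R)$ and $f^\ast$ on $G^\ast(\mathbb R)$ \emph{match} if their stable orbital integrals agree at corresponding strongly regular classes, and those of $f^\ast$ vanish at the remaining classes. Each $f$ has a matching $f^\ast$, and matching is compatible with the action of the center of the enveloping algebra. A virtual character is stable if it vanishes on all test functions whose stable orbital integrals are zero. See \cite{Sh79} and, for $K$-finiteness, \cite[Chapter IV]{MW16}.

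\subsection{Adams--Johnson packets}

Fix a dominant integral weight $\lambda$, and let $V_\lambda$ be the corresponding finite-dimensional representation. From now on $I$ denotes a set of simple roots orthogonal to $\lambda$. For $w\in W$, let $\mathfrak q=\mathfrak l\oplus\mathfrak u$ be the parabolic subalgebra with roots $w(\Phi^+\cup\Phi_I)$, and let $L(w,I)$ be its Levi group in $G_x$. We set
\[
\pi(w,I)=A_{\mathfrak q}(w\lambda),\qquad q(w,I)=q(L(w,I)).
\]
These depend only on $I$ and the double coset $W_KwW_I$. Counting noncompact roots gives
\begin{equation}\label{parity}
q(w,I)\equiv x(2w\rho_I)\pmod 2.
\end{equation}
Call the pair $(w,I)$ \emph{reduced} if $x\circ w$ is nonzero on each component of $I$. Deleting the components on which $x\circ w$ vanishes changes neither $\pi(w,I)$ nor $q(w,I)$. We need three further facts.

\begin{itemize}
\item[(a)] The $\pi(w,I)$ are irreducible and unitary with infinitesimal character $\lambda+\rho$ \cite{Vo84}. Every irreducible unitary representation with this infinitesimal character is one of them \cite{SR99}.

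\item[(b)] Suppose $w\Phi^+$ contains the positive compact roots. Then $\pi(w,I)$ has a $K$-type with highest weight $\mu=w\lambda+2\rho(\mathfrak u\cap\mathfrak p)$. The highest weight of any of its $K$-types is $\mu$ plus a sum of roots in $\mathfrak u\cap\mathfrak p$ \cite[Theorem 5.3]{VZ84}.

\item[(c)] The space $H^\ast(\mathfrak g,K;\pi(w,I)\otimes V_\lambda^\ast)$ is the cohomology of the compact dual of the symmetric space of $L(w,I)$, shifted upward by $q(G_x)-q(w,I)$ \cite[Theorem 5.5]{VZ84}. This compact dual has cohomology only in even degrees, because $L(w,I)$ has a compact Cartan subgroup.
\end{itemize}

\begin{lemma}\label{equal}
Suppose $(w,I)$ is reduced and $\pi(w,I)\simeq\pi(w',I')$. Then $I$ is the union of the components of $I'$ on which $x\circ w'$ is nonzero, and $w'\in W_KwW_I$.
\end{lemma}

\begin{proof}
We may assume that $(w',I')$ is also reduced, and must then show that $I=I'$ and $w'\in W_KwW_I$. Multiply $w,w'$ on the left by elements of $W_K$ so that (b) applies to both. Choose a vector $\xi$ that is zero on the roots of $\mathfrak l$ and positive on those of $\mathfrak u$. By (b), $\langle\mu',\xi\rangle\geq\langle\mu,\xi\rangle$. On the other hand,
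\[
\langle w'\lambda,\xi\rangle\leq\langle w\lambda,\xi\rangle,\qquad
\langle2\rho(\mathfrak u'\cap\mathfrak p),\xi\rangle\leq\langle2\rho(\mathfrak u\cap\mathfrak p),\xi\rangle .
\]
So both are equalities, and the second gives $\mathfrak u\cap\mathfrak p\subseteq\mathfrak u'\cap\mathfrak p$. By symmetry these spaces coincide, and hence $\mathfrak l\cap\mathfrak p=\mathfrak l'\cap\mathfrak p$.

For a reduced pair, $\mathfrak l\cap\mathfrak p$ generates $[\mathfrak l,\mathfrak l]$. Thus $\mathfrak l=\mathfrak l'$. The compact roots in $\mathfrak u$, and also those in $\mathfrak u'$, are the positive compact roots outside $\mathfrak l$. Therefore $\mathfrak q=\mathfrak q'$, which gives both assertions.
\end{proof}

Attach to $I$ the following virtual character of $G_x(\mathbb R)$:
\[
\eta_I^x=\sum_{w\in W_K\backslash W/W_I}(-1)^{q(w,I)}\,\mathrm{Trace}\ \pi(w,I).
\]
For $G^\ast$ we write $\eta_I^\ast$. The theorem of Adams and Johnson says that $\eta_I^\ast$ is stable and that
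\begin{equation}\label{AJ}
(-1)^{q(G_x)}\eta_I^x(f)=(-1)^{q(G^\ast)}\eta_I^\ast(f^\ast)
\end{equation}
for matching $f,f^\ast$ \cite[Theorems 2.13, 2.21]{AJ87}. With these signs it is the case $s=1$ of \cite[(8.8), (8.9)]{Sh14}.

Call $(w,I)$ \emph{tight} if it is reduced and $x(w\beta)=1$ for every simple root $\beta$ outside $I$.

\begin{corollary}\label{tight}
If $(w,I)$ is tight then $\pi(w,I)$ has coefficient $(-1)^{q(w,I)}$ in $\eta_I^x$, and coefficient zero in $\eta_{I'}^x$ for $I'\neq I$.
\end{corollary}

\begin{proof}
Suppose $\pi(w,I)\sime\mathstrut\pi(w',I')$. By Lemma \ref{equal}, a root $\beta$ in $I'\smallsetminus I$ is fixed by $W_I$ and satisfies $x(w'\beta)=0$. Since $w'\in W_KwW_I$ and $x$ is $W_K$-invariant, $x(w\beta)=0$. This contradicts tightness. So $I'=I$, and the two double cosets agree.
\end{proof}

\subsection{Stable combinations of unitary characters}

\begin{lemma}\label{span}
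Let $\Theta$ be a stable virtual character of $G^\ast(\mathbb R)$ whose irreducible constituents are unitary with infinitesimal character $\lambda+\rho$. Then $\Theta=\sum_In_I\eta_I^\ast$ for unique integers $n_I$.
\end{lemma}

\begin{proof}
On $G^\ast$ every pair $(1,I)$ is tight. By Corollary \ref{tight} there are unique $n_I$ such that no $\pi(1,I)$ occurs in $\Theta'=\Theta-\sum n_I\eta_I^\ast$. Suppose that $\Theta'\neq0$.

An irreducible representation with regular infinitesimal character is the Langlands quotient of a standard module induced from data $(MA,\sigma,\nu)$, with $\sigma$ in the discrete series of $M$. The other constituents of this module have smaller $\Vert\mathrm{Re}\,\nu\Vert$ \cite[Chapter IV]{BW00}. Choose a constituent $\pi$ of $\Theta'$ with $\Vert\mathrm{Re}\,\nu\Vert$ maximal. For each member of its $L$-packet, the coefficient in $\Theta'$ then equals the coefficient of its standard module, when $\Theta'$ is expanded in standard modules. A stable virtual character is a combination of sums of standard modules over $L$-packets \cite[Chapter 18]{ABV92}. Hence the whole $L$-packet of $\pi$ occurs in $\Theta'$. Since $M$ is quasi-split, we may replace $\pi$ by a member for which all simple roots of $M$, in the chamber of the Harish-Chandra parameter of $\sigma$, are noncompact.

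By (a), $\pi=\pi(w,I)$ for some pair. Put $L=L(w,I)$. The Langlands data of $\pi$ are given in \cite[Theorem 6.16]{VZ84}. The group $A$ is a maximal split torus in $L$, and $\nu$ is the half-sum of the positive roots of $A$ in $L$. The Harish-Chandra parameter of $\sigma$ is the restriction of $w\lambda+\rho(\mathfrak u)+\rho_{M\cap L}$.

Suppose $M\cap L$ has a simple root $\beta$. Then $\beta$ is compact, and the parameter takes the value $1$ on $\beta^\vee$. The parameter is regular and integral, so $\beta$ is simple for its chamber in $M$. This contradicts our choice of $\pi$. Thus $M\cap L$ has no roots, which means that $L$ is quasi-split.

The group $L(1,I)$ is quasi-split too. For fixed $I$, the representations $\pi(w,I)$ with quasi-split $L(w,I)$ have stably conjugate Langlands data, and so lie in one $L$-packet; see \cite[Section 5]{Ar89}. Therefore $\pi(1,I)$ occurs in $\Theta'$, a contradiction.
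\end{proof}

\subsection{Positive families}

A \emph{positive family} assigns to each grading $x$ a finite sum $\Theta^x$ of irreducible unitary characters of $G_x(\mathbb R)$ with infinitesimal character $\lambda+\rho$. Repetitions and empty sums are allowed. We require that
\begin{equation}\label{family}
(-1)^{q(G_x)}\Theta^x(f)=(-1)^{q(G^\ast)}\Theta^\ast(f^\ast)
\end{equation}
for all $x$ and all matching $f,f^\ast$. Taking $G_x=G^\ast$ shows that $\Theta^\ast$ is stable. Lemma \ref{span} and (\ref{AJ}) then give integers $n_I$, independent of $x$, such that
\begin{equation}\label{expand}
\Theta^x=\sum_In_I\,\eta_I^x .
\end{equation}

Call a connected diagram $C$ \emph{even} if $\rho_C$ lies in its root lattice. The even diagrams are
\[
A_{2k},\quad C_n\ (n\equiv0,3\bmod4),\quad D_n\ (n\equiv0,1\bmod4),\quad E_6,\ E_8,\ F_4,\ G_2 .
\]
Call $I$ \emph{admissible} if each of its components is even or of type $A_1$.

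\begin{lemma}\label{positive}
For a positive family, $n_I=0$ unless $I$ is admissible. If $(w,I)$ is reduced and $\pi(w,I)$ occurs in $\Theta^x$, then $I$ is admissible.
\end{lemma}

\begin{proof}
Suppose $I$ has a component $C$ that is not even and has rank at least two. Then $y\mapsto y(2\rho_C)$ is a nonzero linear form on $\mathrm{Hom}(\mathbb Z\Phi_C,\mathbb Z/2)$. This space has dimension at least two, so the form takes both of its values on nonzero vectors, say $y_0$ and $y_1$.

Extend $y_0,y_1$ to gradings $x_0,x_1$ with value $1$ on all other simple roots. The pair $(1,I)$ is tight for both gradings. By Corollary \ref{tight} and (\ref{parity}), the coefficients of $\pi(1,I)$ in $\Theta^{x_0}$ and $\Theta^{x_1}$ are $n_I$ and $-n_I$, in some order. Both are nonnegative, and so $n_I=0$.

For the second assertion, $\pi(w,I)$ occurs in some $\eta_{I'}^x$ with $n_{I'}\neq0$. By Lemma \ref{equal}, the components of $I$ are components of $I'$.
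\end{proof}

\subsection{Example: ends of complementary series}

Lemma \ref{positive} is sharp in the following sense. If all components of $I$ are even then the $\eta_I^x$ themselves form a positive family. Suppose in addition that $\alpha$ is a simple root orthogonal to $I$ and to $\lambda$, and consider
\begin{equation}\label{end}
\eta_I^x-\eta_{I\cup\{\alpha\}}^x .
\end{equation}
Group the terms by double cosets for $W_{I\cup\{\alpha\}}$. If $w\alpha$ is compact then two terms cancel. If $w\alpha$ is noncompact then we obtain the sum of the characters of $\pi(w,I)$, $\pi(ws_\alpha,I)$ and $\pi(w,I\cup\{\alpha\})$. So (\ref{end}) is again a positive family. For $SL(2,\mathbb R)$ it is the character of the principal series at the end of the complementary series.

By (c), the Poincar\'e polynomial of (\ref{end}) is $(1+z)^2$ times a polynomial with nonnegative coefficients. For this reason it is also compatible with the inequalities of Part 4.

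\section{\textbf{Transfer with a Steinberg component}}

We now attach a positive family to an automorphic representation.

\subsection{Setting}

Let $F$ be a number field with adeles $\mathbb A$. Let $G$ be a simply connected, absolutely almost simple group over $F$, not of type $A$. Then $G$ and its inner forms are isotropic at every finite place. Fix a finite place $u$, and a real place $v$ at which $G$ is noncompact and has a discrete series. Write $St$ for the Steinberg representation at $u$.

Let
\[
\pi=\pi_v\otimes St\otimes\tau
\]
be an irreducible representation occurring in the discrete spectrum of $L^2(G(F)\backslash G(\mathbb A))$. Here $\tau$ is a representation of $G(\mathbb A^{u,v})$. We assume that $\pi_v$ has the infinitesimal character $\lambda+\rho$ of a finite-dimensional representation.

By strong approximation, an automorphic representation that is trivial at one place where the group is noncompact is trivial. So $\pi_v$ and $\tau$ are nontrivial.

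\subsection{Inner forms}

\begin{lemma}\label{forms}
For each grading $x$ there is an inner form $G^x$ of $G$ that is $G_x$ at $v$ and whose inner twist is trivial at all places other than $u,v$.
\end{lemma}

\begin{proof}
Let $Z$ be the center of the dual group of $G_{ad}$, and let $\Gamma,\Gamma_u$ be the global and local Galois groups. A collection of local classes, almost all trivial, comes from $H^1(F,G_{ad})$ if and only if the sum of their invariants in the dual of $Z^\Gamma$ is zero \cite[Proposition 2.6]{Ko86}. The set $H^1(F_u,G_{ad})$ is the dual of $Z^{\Gamma_u}$ \cite[Theorem 1.2]{Ko86}, and so maps onto the dual of $Z^\Gamma$. Thus the class at $u$ can be chosen to cancel the class at $v$.
\end{proof}

We identify $G^x(\mathbb A^{u,v})$ with $G(\mathbb A^{u,v})$. For one grading $x$ that represents $G$ at $v$, we take $G^x=G$. Let $m^x$ denote multiplicity in the discrete spectrum of $G^x$, and define
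\[
\Theta^x=\sum_{\pi_v'}m^x(\pi_v'\otimes St\otimes\tau)\ \mathrm{Trace}\ \pi_v' .
\]
The sum is over the irreducible unitary representations of $G_x(\mathbb R)$ with infinitesimal character $\lambda+\rho$.

\subsection{Comparison of trace formulas}

We use the stabilization of the discrete part of the trace formula:
\begin{equation}\label{stable}
I^{G}_{disc,t}(f)=\sum_H\iota(G,H)\,S^H_{disc,t}(f^H).
\end{equation}
The sum is over elliptic endoscopic data, and each $S^H_{disc,t}$ is a stable distribution. The coefficient of the quasi-split inner form is $1$. The number $t$ fixes the norm of the imaginary part of the archimedean infinitesimal character, so that only finitely many representations contribute for given level and $K$-types. See \cite{Ar03} and \cite[Sections 3.1, 3.2]{Ar13}. The weighted fundamental lemma assumed there has been supplied by Halleck-Dub\'e; see the introduction of \cite{GST}. When (\ref{stable}) is formulated for a $K$-group, we take $f$ supported on one component.

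\begin{lemma}\label{global}
The characters $\Theta^x$ form a positive family.
\end{lemma}

\begin{proof}
Apply (\ref{stable}) to $G^x$ and $f=f_vf_u^xf^{u,v}$, where $f_u^x$ is an Euler--Poincar\'e function. We use its properties from \cite[Theorems 2, $2'$]{Ko88}. Its regular semisimple orbital integrals are zero at nonelliptic elements. At elliptic elements they are $1$, when the centralizer is given volume $1$. Its trace on an irreducible unitary representation is $1$ for the trivial representation, $(-1)^{r(x)}$ for $St$, and zero otherwise. Here $r(x)$ is the $F_u$-rank of $G^x$.

Let $T$ be an elliptic maximal torus over $F_u$. Since $H^1(F_u,G^x)$ is trivial, the classes in a strongly regular stable class meeting $T$ are parametrized by $H^1(F_u,T)$. This group is dual to the finite group $(T^\vee)^{\Gamma_u}$. The dual group of $G$ is adjoint. So the element $s\neq1$ of a proper endoscopic datum defines a nontrivial character of $H^1(F_u,T)$ whenever $T$ comes from that datum. Hence $f_u^x$ transfers to zero on every proper $H$. Its transfer to the quasi-split form is independent of $x$, because elliptic tori are shared by all inner forms over $F_u$. Thus the right side of (\ref{stable}) depends only on $f^{u,v}$ and the stable orbital integrals of $f_v$.

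On the left side, the terms from proper Levi subgroups are combinations of characters of constituents of unitarily induced representations. At $u$ such a constituent is a subrepresentation, and so its Jacquet module has a unitary central exponent. It is therefore neither trivial nor $St$, and these terms vanish. What remains is the contribution of the trivial representation, together with $(-1)^{r(x)}$ times the trace of $f_vf^{u,v}$ on the part of the discrete spectrum that is $St$ at $u$.

Compare $x$ with the grading for $G^\ast$, using matching functions at $v$. Linear independence of characters of $G(\mathbb A^{u,v})$ isolates the nontrivial representation $\tau$. The action of the center of the enveloping algebra at $v$ then isolates $\lambda+\rho$. We obtain
\[
(-1)^{r(x)}\Theta^x(f_v)=(-1)^{r(\ast)}\Theta^\ast(f_v^\ast).
\]
The two global groups agree away from $u,v$. The product formula for the signs of \cite{Ko83} therefore gives $r(x)-r(\ast)\equiv q(G_x)-q(G^\ast)$ modulo $2$. This proves (\ref{family}).
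\end{proof}

\subsection{Consequences for the real component}

Lemmas \ref{positive} and \ref{global}, together with the fact that $\pi_v$ is nontrivial, give the following.

\begin{theorem}\label{main1}
In the setting of Section 3.1, write $\pi_v=\pi(w,I)$ with $(w,I)$ reduced. Then $I$ is a proper admissible subset of $\Delta$. Equivalently, the Levi group of $\pi_v$ is proper, and each of its noncompact simple factors has one of the types
\[
A_1,\quad A_{2k},\quad C_n\ (n\equiv0,3\bmod4),\quad D_n\ (n\equiv0,1\bmod4),\quad E_6 .
\]
\end{theorem}

We write $d(\pi)$ for $q(w,I)$. It is zero exactly when $\pi_v$ is in the discrete series. By (\ref{parity}),
\begin{equation}\label{odd}
d(\pi)\equiv\#\{\text{components of $I$ of type }A_1\}\pmod2 .
\end{equation}

\section{\textbf{Deformation of the Steinberg part}}

The even components cannot be removed by signs. To reach them we vary the weight.

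\subsection{Setting}

We add three assumptions to those of Section 3.1:
\begin{itemize}
\item[(i)] $F$ is totally real, and $G$ is compact at each real place other than $v$;
\item[(ii)] $G$ is split at $u$;
\item[(iii)] $\lambda=0$, and $\pi$ is trivial at the compact places.
\end{itemize}
The case $F=\mathbb Q$ is included, and then $G$ may be isotropic. Let $X$ be the symmetric space at $v$, of dimension $2q$.

Let $p$ be the residual characteristic at $u$, and let $\varpi$ be a uniformizer. Choose a split reductive model over $\mathcal O_u$, with opposite Borel subgroups $B=TN$ and $\overline B$. Let $\mathcal I$ be the Iwahori subgroup attached to $B$. Choose a neat compact open subgroup $J=\mathcal IJ^u$ that fixes a nonzero vector in the finite part of $\pi$, and put
\[
Y=G(F)\backslash\bigl(X\times G(\mathbb A_f)/J\bigr).
\]
Let $S$ be a finite set of places, containing those above $p$ and $\infty$, outside which $J$ is hyperspecial. Let $T^+$ be the monoid of values at $\varpi$ of the dominant cocharacters of $T$. Write $\mathbb T$ for the commutative ring generated by the spherical Hecke operators outside $S$ and the operators $U_t=[\mathcal It\mathcal I]$ for $t\in T^+$.

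A double coset of length $n$ acts on the line $St^{\mathcal I}$ by $(-1)^n$. Translations by coroots have even length, so each $U_t$ acts by $1$. Let $\phi$ be the character of $\mathbb T$ given by the eigenvalues of $\pi$ outside $S$ and by $\phi(U_t)=1$. Define
\[
b_i=\dim H^i(Y,\mathbb C)_\phi ,
\]
the dimension of the generalized eigenspace for $\phi$.

Let $\Pi$ be the set of discrete automorphic representations that agree with $\pi$ outside $S$, are $St$ at $u$, have a $J$-fixed vector, and satisfy (iii). Theorem \ref{main1} applies to each member of $\Pi$.

\subsection{Eisenstein classes}

\begin{lemma}\label{cusp}
The members of $\Pi$ are cuspidal, and
\[
b_i=\sum_{\pi'\in\Pi}m(\pi')\,\dim(\pi_f')^J\,\dim H^i(\mathfrak g,K;\pi_v').
\]
In particular $b_i=b_{2q-i}$.
\end{lemma}

\begin{proof}
The eigenvalues of the $U_t$ on Iwahori invariants are given by the exponents of the Jacquet module. So an irreducible representation at $u$ in which all the $U_t$ have a common eigenvector with eigenvalue $1$ has the same supercuspidal support as $St$. If it is unitary then it is trivial or $St$ \cite[Chapter XI]{BW00}. It is not trivial, since there $U_t$ acts by its degree. Hence the stated sum, restricted to cuspidal $\pi'$, gives the cuspidal part of $b_i$.

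The cohomology of $Y$ is computed by automorphic forms, and these decompose according to cuspidal support \cite{Fr98, FS98}. So it is enough to exclude the following situation. There are a proper $F$-Levi subgroup $M$, a unitary cuspidal representation $\sigma$ of $M(\mathbb A)$ and a real exponent $\nu$, and the representation induced from $\sigma\otimes e^\nu$ has the supercuspidal support of $St$ at $u$ and the Satake parameters of $\pi$ outside $S$.

Suppose this holds. After conjugation at $u$ we may assume that $M$ contains $T$. Identify real unramified characters of $T(F_u)$ with vectors in $X^\ast(T)\otimes\mathbb R$. Then $\sigma_u$ has supercuspidal support $\mu=\rho'-\nu$, where $\rho'$ is the half-sum for some positive system in $\Phi$. Use this system to define positive roots of $M$, with half-sum $\rho_M$. Since the central character of $\sigma_u$ is unitary, $\mu$ lies in the span of the roots of $M$, while $\nu$ is orthogonal to them.

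Let $Q$ be the residual cardinality at $u$, and let $y$ lie in the coroot lattice of $M$. In the Iwahori--Hecke algebra of $M$, the Bernstein element $\theta_y$ is a product of $\sum_{\alpha\in\Phi_M^+}|\langle\alpha,y\rangle|$ factors of the form $(Q^{-1/2}T_s)^{\pm1}$; see \cite{Go07}. In a unitary module each factor has norm at most $Q^{1/2}$. Therefore
\[
|\langle\mu,y\rangle|\leq\tfrac12\sum_{\alpha\in\Phi_M^+}|\langle\alpha,y\rangle| .
\]
This is first obtained for one $W_M$-conjugate of $\mu$, and the inequalities taken together are $W_M$-invariant. Taking for $y$ the sum of the positive coroots of $M$, we get
\[
\sum_{\alpha\in\Phi_M^+}\langle\rho',\alpha^\vee\rangle\leq\sum_{\alpha\in\Phi_M^+}\langle\rho_M,\alpha^\vee\rangle .
\]
The height of a coroot in $G$ is at least its height in $M$. So the heights agree, and the simple roots of $M$ are simple for $G$. Thus $\nu=\rho'-\rho_M$ is dominant and nonzero, and for an invariant inner product
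\[
(\nu,\nu)=(\rho',\nu)=\tfrac12\sum_{\alpha\in\Phi^+}|(\alpha,\nu)| .
\]

Now take a place $\ell\notin S$ where $G$ splits. The real part of the Satake parameter of $\pi_\ell$ is $\nu+\mu_\ell$, with $\mu_\ell$ orthogonal to $\nu$. By the last display it does not lie in the interior of the convex hull of $W\rho$. But $\pi_\ell$ is unitary and nontrivial, so its spherical function vanishes at infinity \cite{HM79}. By the asymptotics of spherical functions, this forces the real part of its parameter into that interior. We have a contradiction.

The symmetry of the $b_i$ now follows from (c) and Poincar\'e duality.
\end{proof}

\subsection{A family of coefficients}

Choose an isomorphism $\mathbb C\simeq\overline{\mathbb Q}_p$ under which the embedding $v$ induces the place $u$. Let $E/\mathbb Q_p$ be a finite extension containing the values of $\phi$ and the images of all embeddings of $F_u$. Let $\mathcal O$ be its ring of integers.

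For $k\geq0$ divisible by $2(p-1)$, let $V_k$ be the tensor product, over the embeddings $F_u\rightarrow E$, of the representations with highest weight $2k\rho$. For $k>0$ the corresponding complex representation has regular highest weight at $v$. Consequently
\begin{equation}\label{regular}
H^i(Y,V_k)=0\qquad(i<q,\ k>0).
\end{equation}
For $F=\mathbb Q$ this is the vanishing theorem of Saper and of Li--Schwermer; see \cite[Theorem 15.1]{Sa03} and \cite{LS04}. For $F\neq\mathbb Q$ the space $Y$ is compact, and it follows from Matsushima's formula with (a) and (c).

Let $\Lambda=\mathcal O[[1+2p\mathbb Z_p]]$. Choose a topological generator $\gamma$ of $1+2p\mathbb Z_p$, and put $h_k=[\gamma]-\gamma^k$. Then $\Lambda=\mathcal O[[h_0]]$. Write $\langle\cdot\rangle$ for the projection $\mathbb Z_p^\times\rightarrow1+2p\mathbb Z_p$ that kills torsion. Define a character $\chi:\overline B(F_u)\rightarrow\Lambda^\times$, trivial on the unipotent radical and on $T^+$, by
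\[
\chi(t)=\bigl[\langle N_{F_u/\mathbb Q_p}((2\rho)(t))\rangle\bigr]^{-1}\qquad(t\in T(\mathcal O_u)).
\]
Modulo $h_k$, this is the character by which $T(\mathcal O_u)$ acts on a lowest weight vector $e_k$ of $V_k$.

Put $N_0=N(\mathcal O_u)$. The monoid $\Sigma=\mathcal IT^+\mathcal I$ preserves $N_0\overline B(F_u)$. It acts on the module $D=\Lambda[[N_0]]$ of $\Lambda$-valued measures on $N_0$ by
\[
s[n]=\chi(b)[n'],\qquad\text{where }sn=n'b,\quad n'\in N_0,\ b\in\overline B(F_u).
\]
This module is an inverse limit of finite $\Sigma$-modules. To see this, divide $\Lambda$ by a power of its maximal ideal, and then divide $N_0$ by a sufficiently deep principal congruence subgroup.

A $\Sigma$-module defines a local system on $Y$, and $\mathbb T$ acts on its cohomology. Since $Y$ has the homotopy type of a finite complex, cohomology commutes with inverse limits of finite modules. Fix a strictly dominant $t\in T^+$. For such limits the projector $e=\lim U_t^{n!}$ is then defined, and it respects long exact sequences. Set
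\[
\mathcal H^i=eH^i(Y,D).
\]

The next lemma is a form of Hida's control theorem.

\begin{lemma}\label{control}
The $\Lambda$-module $\mathcal H^i$ is finitely generated, and it is torsion for $i<q$. There are $\mathbb T$-equivariant exact sequences
\begin{equation}\label{sequence}
0\rightarrow\mathcal H^i/h_0\mathcal H^i\rightarrow eH^i(Y,\mathcal O)\rightarrow\mathcal H^{i+1}[h_0]\rightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Map $D/h_kD=\mathcal O[[N_0]]$ to $V_k$ by $[n]\mapsto ne_k$. The image is a lattice $L_k$. The map is $\Sigma$-equivariant once the action of $T^+$ on $V_k$ is rescaled so as to fix $e_k$. For $k=0$ there is no rescaling, and $L_0=\mathcal O$.

Let $D_k'$ be the kernel. The coefficient of $e_k$ in $ne_k$ is $1$, so each measure in $D_k'$ has total mass zero. The element $t^m$ acts on measures by pushforward under $n\mapsto t^mnt^{-m}$, which contracts $N_0$ to the identity as $m$ grows. Hence, for large $m$, it annihilates the image of $D_k'$ in any given one of our finite quotients. So does every element of $\mathcal It^m\mathcal I$, since that image is $\mathcal I$-stable. As $U_t^m=U_{t^m}$, we conclude that $eH^\ast(Y,D_k')=0$. Thus
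\[
eH^i(Y,D/h_kD)=eH^i(Y,L_k).
\]

The long exact sequence for multiplication by $h_k$ on $D$ now gives (\ref{sequence}), along with its analogue for each $k$. The compact module $\mathcal H^i$ is finitely generated modulo $h_0$, and so is finitely generated by Nakayama's lemma. For $i<q$ and $k>0$, the quotient $\mathcal H^i/h_k\mathcal H^i$ is finite by (\ref{regular}). Hence $\mathcal H^i$ has rank zero.
\end{proof}

\subsection{Consequences for Betti numbers}

\begin{theorem}\label{main2}
In the setting of Section 4.1:

(i) $b_i-b_{i-1}+b_{i-2}-\cdots\geq0$ for $i<q$;

(ii) $b_i\leq b_{i-1}+b_{i+1}$ for $i\neq q$;

(iii) $b_q\geq|\sum_i(-1)^ib_i|$.
\end{theorem}

\begin{proof}
The discrete valuation ring $R=E[[h_0]]$ is flat over $\Lambda$. The image of $\mathbb T\otimes R$ in the endomorphisms of $\bigoplus_i\mathcal H^i\otimes_\Lambda R$ is finite over $R$. Since $R$ is complete, this image is a product of local rings. Let $\mathcal H^i_\phi$ be the summand that belongs to $\phi$. Write it as the sum of a free $R$-module of rank $r_i$ and $a_i$ nonzero cyclic torsion modules.

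Because $\phi(U_t)=1$, the space $H^i(Y,E)_\phi$ lies in the image of $e$. Tensoring (\ref{sequence}) with $R$ and taking the part for $\phi$, we find that
\[
b_i=r_i+a_i+a_{i+1}.
\]
Here $r_i=0$ for $i<q$, by Lemma \ref{control}. Also $a_0=0$, since $b_{-1}=0$. So the alternating sum in (i) is $a_{i+1}$. For $i<q$, (ii) follows from $a_i\leq b_{i-1}$ and $a_{i+1}\leq b_{i+1}$. For $i>q$ it follows by symmetry.

Symmetry also gives $(-1)^q\sum_i(-1)^ib_i=b_q-2a_q\leq b_q$. It remains to see that the left side is nonnegative. By (c) and the formula for the Euler characteristic of a compact symmetric space of equal rank, each $\eta_I^x$ has Euler characteristic $(-1)^q|W/W_K|$. Thus the character (\ref{expand}) has Euler characteristic $(-1)^q|W/W_K|\sum_In_I$. On the compact form every $\eta_I^x$ is the trivial character. So $\sum_In_I$ is a multiplicity on that form, and is nonnegative. Now apply Lemma \ref{cusp}, summing over the representations $\tau$ that occur in $\Pi$.
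\end{proof}

\begin{corollary}\label{gap}
If $\pi'\in\Pi$ and $d(\pi')$ is even and positive, then there is $\pi''\in\Pi$ with $d(\pi'')$ odd and $d(\pi'')\geq d(\pi')-1$.
\end{corollary}

\begin{proof}
Put $i=q-d(\pi')$. By (c) and Lemma \ref{cusp}, $b_i\neq0$. Hence $b_{i-1}$ or $b_{i+1}$ is nonzero. By (c) again, any $\pi''$ contributing to one of these degrees has the stated properties.
\end{proof}

\section{\textbf{Exceptional groups}}

From now on $G$ has type $F_4$, $E_6$, $E_7$ or $E_8$. We write $r$ for its absolute rank.

\subsection{Admissible sets}

The table lists the possible components of a proper admissible set. Below each are the values of $q$ for its noncompact real forms with discrete series.
\[
\begin{array}{c|c|c|c|c|c|c|c}
A_1&A_2&A_4&A_6&C_3&D_4&D_5&E_6\\ \hline
1&2&4,6&6,10,12&4,6&6,8&8,10,12&16,20
\end{array}
\]

\begin{lemma}\label{list}
Let $\pi$ be as in Section 3.1, with reduced pair $(w,I)$.

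(i) For $F_4$, either $d(\pi)\leq3$ or $I=C_3$.

(ii) For $E_6$, either $d(\pi)\leq7$ or $I$ is $D_4$ or $D_5$.

(iii) For $E_7$, either $d(\pi)\leq13$ or $I=E_6$.

(iv) For $E_8$, $d(\pi)\leq21$.

\noindent In the exceptional cases of (i), (ii) and (iii), $d(\pi)$ is even.
\end{lemma}

\begin{proof}
By Theorem \ref{main1}, $I$ is admissible and has at most $r-1$ elements. A component of type $A_1$ or $A_2$ contributes its rank to $d(\pi)$. There is room for at most one component $C$ of another type. If there is none then $d(\pi)\leq r-1$. Otherwise $d(\pi)$ is at most the largest entry for $C$ in the table, plus $r-1-\mathrm{rank}\,C$.

For $C=A_4,A_6,D_4,D_5,E_6$ this bound is $9,13,11,14,21$ in $E_8$, and it is $8,12,10,13,20$ in $E_7$. For $C=A_4$ in $E_6$ it is $7$. There remain $C_3$ in $F_4$, and $D_4$ and $D_5$ in $E_6$. In these cases, as for $E_6$ in $E_7$, every other simple root is adjacent to $C$. So $I=C$, and $d(\pi)$ is even by (\ref{odd}).
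\end{proof}

\subsection{Vanishing}

Put $d=3,8,13,21$ for $G$ of type $F_4,E_6,E_7,E_8$ respectively.

\begin{theorem}\label{main3}
Let $\pi$ be as in Section 3.1. Unless $G$ has type $E_8$, assume also the conditions of Section 4.1. Then $d(\pi)\leq d$. Consequently, if $2q$ is the dimension of the symmetric space at $v$,
\[
H^i(\mathfrak g,K;\pi_v\otimes V_\lambda^\ast)=0\qquad\text{for }|i-q|>d .
\]
\end{theorem}

\begin{proof}
For $E_8$ this is Lemma \ref{list}(iv). For $F_4,E_6,E_7$, the same lemma bounds the odd values of $d(\pi')$ by $3,7,13$. Corollary \ref{gap} then gives $d(\pi)\leq4,8,14$. This settles $E_6$. It also settles $E_7$, since $I=E_6$ would give $d(\pi)\geq16$.

For $F_4$ it remains to exclude $I=C_3$. Suppose first that $G$ is split at $v$. We may take it to be the form $G^x$ attached to $G^\ast$. By Lemma \ref{equal}, $\pi_v$ can occur only in $\eta_I^\ast$, and so $n_I\neq0$. By Corollary \ref{tight}, $\pi(1,I)\otimes St\otimes\tau$ then belongs to $\Pi$. Its Levi group has the factor $Sp(6,\mathbb R)$, with $q=6$. This contradicts the bound $4$ just obtained.

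The other noncompact form of $F_4$ has real rank one. Its Levi groups have at most one noncompact simple factor, so the only possible odd value of $d(\pi')$ is $1$. Corollary \ref{gap} gives $d(\pi)\leq2$ in this case.

The vanishing statement follows from (c).
\end{proof}

\subsection{The degree next to the middle}

\begin{theorem}\label{main4}
In the setting of Section 4.1, the following are equivalent:

(i) $b_{q-1}=0$;

(ii) $b_i=0$ for all $i\neq q$;

(iii) $\pi_v'$ is in the discrete series for every $\pi'\in\Pi$.
\end{theorem}

\begin{proof}
By (c) and Lemma \ref{cusp}, (ii) and (iii) are equivalent, and they imply (i). Assume (i). By Corollary \ref{gap} it is enough to show that no $\pi'\in\Pi$ has $d(\pi')$ odd.

Suppose there is such a $\pi'$. By (\ref{odd}), the compact dual attached to its Levi group is the product of an odd number $j$ of $2$-spheres with spaces attached to even components. The type $C_3$ does not occur, by the proof of Lemma \ref{list}.

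Each of these other spaces has nonzero cohomology in its middle degree. Indeed, for $SU(a,b)$ with $a+b$ odd, and for $SO(6,2)$, $SO(8,2)$, $SO^\ast(10)$ and $E_{6(-14)}$, the space is K\"ahler of even complex dimension, and we take a power of the K\"ahler class. For $SO(4,4)$, $SO(6,4)$ and $E_{6(2)}$, it is quaternionic K\"ahler of quaternionic dimension $4$, $6$ and $10$, and we take a power of the fundamental $4$-form.

The product of the spheres has nonzero cohomology in degree $j-1$. So the whole product has nonzero cohomology in degree $d(\pi')-1$. By (c), $\pi'$ contributes to $b_{q-1}$. This contradicts (i).
\end{proof}

\subsection{An application}

Assume (i) and (ii) of Section 4.1, with $F\neq\mathbb Q$. For any compact open subgroup $J^u$ of $G(\mathbb A_f^u)$, the $S$-arithmetic group $\Gamma=G(F)\cap J^u$ is a cocompact irreducible lattice in $G(F_v)\times G(F_u)$. Let $X^c$ be the compact dual of $X$.

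\begin{corollary}
The map $H^n(X^c,\mathbb C)\rightarrow H^n(\Gamma,\mathbb C)$ defined by invariant forms is an isomorphism for $|n-q-r|>d$. If it is an isomorphism for $n=q+r-1$, then it is an isomorphism for every $n\neq q+r$.
\end{corollary}

\begin{proof}
By \cite[Chapter XIII]{BW00}, the map is injective and its cokernel is
\[
\bigoplus_\pi\bigl(H^{n-r}(\mathfrak g,K;\pi_v)\otimes(\pi_f^u)^{J^u}\bigr)^{m(\pi)} .
\]
The sum is over automorphic $\pi$ that are $St$ at $u$ and trivial at the compact places. The first assertion is now Theorem \ref{main3}.

For the second, suppose some $\pi$ in the sum has $d(\pi)>0$. Part 4 applies to the level $\mathcal IJ^u$ even if it is not neat. To see this, choose a neat normal subgroup of $J^u$ and take invariants under the finite quotient group in (\ref{sequence}) after tensoring with $R$; this operation is exact. So Theorem \ref{main4} holds at level $\mathcal IJ^u$, and gives $b_{q-1}\neq0$. Hence the cokernel is nonzero for $n=q+r-1$.
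\end{proof}

For example, take $G$ of type $E_8$ and split at $v$. The local theory allows cohomology beyond the invariant forms in degrees $37$ to $107$. The corollary confines it to degrees $51$ to $93$. It also shows that vanishing in degree $71$ would confine it to degree $72$, as Arthur's conjectures predict.

\begin{thebibliography}{ABV92}

\bibitem[ABV92]{ABV92} J. Adams, D. Barbasch and D. Vogan, \emph{The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. 104, Birkh\"auser, 1992.

\bibitem[AJ87]{AJ87} J. Adams and J. Johnson, Endoscopic groups and packets of non-tempered representations, \emph{Compositio Math.} 64 (1987).

\bibitem[Ar89]{Ar89} J. Arthur, Unipotent automorphic representations: conjectures, \emph{Ast\'erisque} 171--172 (1989).

\bibitem[Ar03]{Ar03} J. Arthur, A stable trace formula III. Proof of the main theorems, \emph{Ann. of Math.} 158 (2003).

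\bibitem[Ar13]{Ar13} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.

\bibitem[AS08]{AS08} A. Ash and G. Stevens, $p$-adic deformations of arithmetic cohomology, preprint, 2008.

\bibitem[BW00]{BW00} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.

\bibitem[Cl93]{Cl93} L. Clozel, On the cohomology of Kottwitz's arithmetic varieties, \emph{Duke Math. J.} 72 (1993).

\bibitem[Fr98]{Fr98} J. Franke, Harmonic analysis in weighted $L_2$-spaces, \emph{Ann. Sci. \'Ecole Norm. Sup.} 31 (1998).

\bibitem[FS98]{FS98} J. Franke and J. Schwermer, A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups, \emph{Math. Ann.} 311 (1998).

\bibitem[GST]{GST} W. T. Gan, S. W. Shin and Y. Takanashi, Twisted endoscopy and triality, arXiv:2612.41383.

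\bibitem[Ge23]{Ge23} M. Gerbelli-Gauthier, Limit multiplicity for unitary groups and the stable trace formula, \emph{Algebra Number Theory} 17 (2023).

\bibitem[Go07]{Go07} U. G\"ortz, Alcove walks and nearby cycles on affine flag manifolds, \emph{J. Algebraic Combin.} 26 (2007).

\bibitem[Hi95]{Hi95} H. Hida, Control theorems of $p$-nearly ordinary cohomology groups for $SL(n)$, \emph{Bull. Soc. Math. France} 123 (1995).

\bibitem[HM79]{HM79} R. Howe and C. Moore, Asymptotic properties of unitary representations, \emph{J. Funct. Anal.} 32 (1979).

\bibitem[KT17]{KT17} C. Khare and J. Thorne, Potential automorphy and the Leopoldt conjecture, \emph{Amer. J. Math.} 139 (2017).

\bibitem[Ko83]{Ko83} R. Kottwitz, Sign changes in harmonic analysis on reductive groups, \emph{Trans. Amer. Math. Soc.} 278 (1983).

\bibitem[Ko86]{Ko86} R. Kottwitz, Stable trace formula: elliptic singular terms, \emph{Math. Ann.} 275 (1986).

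\bibitem[Ko88]{Ko88} R. Kottwitz, Tamagawa numbers, \emph{Ann. of Math.} 127 (1988).

\bibitem[Ko90]{Ko90} R. Kottwitz, Shimura varieties and $\lambda$-adic representations, in \emph{Automorphic forms, Shimura varieties, and $L$-functions I}, Academic Press, 1990.

\bibitem[KS23]{KS23} A. Kret and S. W. Shin, Galois representations for general symplectic groups, \emph{J. Eur. Math. Soc.} 25 (2023).

\bibitem[LS04]{LS04} J.-S. Li and J. Schwermer, On the Eisenstein cohomology of arithmetic groups, \emph{Duke Math. J.} 123 (2004).

\bibitem[MW16]{MW16} C. M\oe glin and J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue}, Progr. Math. 316--317, Birkh\"auser, 2016.

\bibitem[SR99]{SR99} S. Salamanca-Riba, On the unitary dual of real reductive Lie groups and the $A_{\mathfrak q}(\lambda)$ modules: the strongly regular case, \emph{Duke Math. J.} 96 (1999).

\bibitem[Sa03]{Sa03} L. Saper, On the cohomology of locally symmetric spaces and of their compactifications, arXiv:math/0306403.

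\bibitem[Sc26]{Sc26} M. Scalamandre, High-degree cohomology of congruence subgroups of $\mathrm{SL}_n(\mathcal O)$ via cohomology of $S$-arithmetic groups, arXiv:2607.08600.

\bibitem[Sh79]{Sh79} D. Shelstad, Characters and inner forms of a quasi-split group over $\mathbb R$, \emph{Compositio Math.} 39 (1979).

\bibitem[Sh14]{Sh14} D. Shelstad, On elliptic factors in real endoscopic transfer I, arXiv preprint, December 2014.

\bibitem[Ur11]{Ur11} E. Urban, Eigenvarieties for reductive groups, \emph{Ann. of Math.} 174 (2011).

\bibitem[Vo84]{Vo84} D. Vogan, Unitarizability of certain series of representations, \emph{Ann. of Math.} 120 (1984).

\bibitem[VZ84]{VZ84} D. Vogan and G. Zuckerman, Unitary representations with non-zero cohomology, \emph{Compositio Math.} 53 (1984).

\end{thebibliography}

\end{document}
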